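\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Optimal Size and Exponential Advantage of the Semi-Quantum Restricted Boltzmann Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the restricted Boltzmann machine (RBM) with $n$ classical visible units and $m$ free-fermion hidden units. Earlier numerical work suggested that it is worth about $m^2$ classical hidden units. We prove that $m=(1+o(1))\sqrt{2^n/n}$ fermionic units represent every strictly positive distribution exactly, and that the gradient flow of the log-likelihood finds the representation. This size is optimal, including the constant. On structured data the advantage is exponential. A fermionic machine of polynomial size and weights can gain $n-o(n)$ bits of log-likelihood over every classical RBM of polynomial size and weights, and any fixed fraction of $n$ bits over every subexponential one. The same holds against the semi-quantum RBM with independent hidden qubits. Finally, a generic machine with only two fermionic units cannot be reproduced by fewer than $2^n/(n+1)-1$ classical units, whatever their weights.
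\end{abstract}

\maketitle

\section{Introduction}

A generative model has to meet two competing demands. It must describe complicated distributions with few parameters, and it must be simple enough to train. The restricted Boltzmann machine (RBM) is a standard compromise, because its hidden layer can be summed out in closed form.

The cost of this simplicity is fairly well understood. An RBM approximates every distribution on $n$ bits if it has enough hidden units \cite{LeRoux}. It suffices to take $O(2^n\log n/n)$ of them \cite{MontufarRauh}, and parameter counting shows that $2^n/(n+1)-1$ are necessary. Martens \emph{et al.} \cite{Martens} proved that even a simple distribution, defined by the inner product modulo two, requires exponentially many units or exponentially large weights. Reinhart and De les Coves \cite{Reinhart} extended this to higher-order interactions. Deep Boltzmann machines escape such bounds, but their hidden layers can no longer be summed out efficiently.

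Another possibility is to make the machine quantum \cite{Amin}. Lyakhova, Polyakov and Rubtsov \cite{LPR} kept the visible layer classical and replaced the hidden layer by noninteracting fermions. In this semi-quantum RBM (sqRBM) the trace over the hidden layer is a determinant. On two small data sets they observed that $m$ fermionic units tend to outperform $m^2$ classical ones. Later Demidik \emph{et al.} \cite{Demidik} gave the same name to a model with independent hidden qubits, which we call the qubit RBM. From an expansion at small couplings they concluded that one qubit is equivalent to three classical units. Training rules for related models were developed in \cite{Kimura,Wilde}. Eigenvalues of affine matrix functions are also known to be universal approximators \cite{Cook,Shtoff}. To our knowledge, neither the size of a universal sqRBM nor a superpolynomial advantage over the RBM has been established.

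This work settles both points for the fermionic model of \cite{LPR}, without modifying it. First, the smallest universal sqRBM has $(1+o(1))\sqrt{2^n/n}$ hidden units, and at this size gradient training from a suitable starting point converges to the target (Theorem~\ref{t:univ}). The previous upper bound was the classical $O(2^n\log n/n)$. This gives a rigorous form of the quadratic rule of \cite{LPR}.

Second, on particular data no polynomial rule holds. There are data sets which a small sqRBM fits almost perfectly, while classical and qubit RBMs of subexponential total weight do essentially no better than fair coins (Theorems~\ref{t:ip} and \ref{t:sparse}). For exact representation, two fermionic units already cost exponentially many classical ones, with no condition on the weights (Theorem~\ref{t:two}).

In Section~\ref{s:rbm} we recall the RBM and bound the log-likelihood that it can reach. In Section~\ref{s:sq} we describe the sqRBM, prove the universality theorem and construct the rings used afterwards. Section~\ref{s:tests} compares the machines analytically on three families of data. Section~\ref{s:concl} contains the conclusions.

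\section{Classical Restricted Boltzmann Machine}\label{s:rbm}

\subsection{Model}

Let $v\in\Omega=\{0,1\}^n$ and $N=2^n$. Each machine below has a visible distribution
\begin{equation}
p(v)=e^{F(v)}/Z,\qquad Z=\sum_v e^{F(v)} .
\end{equation}
For the RBM with $M$ hidden units,
\begin{equation}\label{e:rbm}
F(v)=b\cdot v+\sum_{j=1}^M\ln\Big(1+e^{c_j+\sum_i v_iw_{ij}}\Big).
\end{equation}
For the qubit RBM \cite{Demidik}, $c_j$ and $w_{ij}$ are vectors in $\mathbb R^3$, and
\begin{equation}\label{e:qubit}
F(v)=b\cdot v+\sum_{j=1}^M\ln\cosh\Big|c_j+\sum_i v_iw_{ij}\Big| .
\end{equation}
In both cases the \emph{total weight} is
\begin{equation}
B=\sum_i|b_i|+\sum_{i,j}|w_{ij}| .
\end{equation}
It is at most $n(M+1)$ times the largest parameter.

\subsection{Limits of training}

Training on a data distribution $q$ maximizes the log-likelihood $\LL=\sum_v q(v)\ln p(v)$. The uniform distribution $u$ always gives $\LL=-n\ln2$. We show that on some data the machines (\ref{e:rbm}) and (\ref{e:qubit}) can hardly improve on this value. The idea of testing one hidden unit at a time comes from threshold circuit lower bounds \cite{Hajnal,Martens}.

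Write $\Delta f=\langle f\rangle_q-\langle f\rangle_u$. We call $q$ \emph{$\delta$-balanced} if $|\Delta e^{i\theta\cdot v}|\le\delta$ for all $\theta\in\mathbb R^n$.

\begin{lemma}\label{l:classical}
If $q$ is $\delta$-balanced, then every classical or qubit RBM has $\LL\le-n\ln2+2\delta B$.
\end{lemma}

\begin{proof}
Jensen's inequality gives $\ln Z\ge n\ln2+\langle F\rangle_u$. Hence $\LL\le-n\ln2+\Delta F$, and it remains to bound $\Delta F$.

Let $x(v)=c+w\cdot v$ be a real affine function and let $W=\sum_i|w_i|$. Since $v_i=(1-e^{i\pi v_i})/2$, we have $|\Delta x|\le\delta W/2$. The same bound holds for $|x|$. This is clear if $x$ has constant sign on $\Omega$. Otherwise $|x|\le W$ on $\Omega$, so
\begin{equation}
|x|=\frac W2-\frac{4W}{\pi^2}\sum_{j=1,3,5,\dots}\frac{\cos(\pi jx/W)}{j^2},
\end{equation}
and the moduli of the cosine coefficients add up to $W/2$.

A function $h$ with exponentially decaying $h''$ can be written as
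$h(x)=h_0+ax+\frac12\int h''(\tau)|x-\tau|\,d\tau$,
where $a$ is the mean of its slopes at $\pm\infty$. Therefore
\begin{equation}\label{e:ridge}
|\Delta h(x)|\le\Big(|a|+\frac12\int|h''|\Big)\frac{\delta W}2 .
\end{equation}
For $h(x)=\ln(1+e^x)$ the bracket equals $1$.

For a qubit take $h(x)=(x\ln\cosh x)'$. If $e$ is a uniformly random unit vector in $\mathbb R^3$, then $e\cdot y$ is uniform on $[-|y|,|y|]$. The mean of $h(e\cdot y)$ is thus $\ln\cosh|y|$. Here $a=0$ and $h''=(3-2x\tanh x)/\cosh^2x$, so $\int|h''|\le6+2$ and the bracket is at most $4$. Summing (\ref{e:ridge}) over the hidden units and adding the term $b\cdot v$ gives $|\Delta F|\le2\delta B$.
\end{proof}

\section{Semi-Quantum Restricted Boltzmann Machine}\label{s:sq}

\subsection{Model}

The sqRBM \cite{LPR} has $m$ fermionic modes and the Hamiltonian
\begin{equation}
\hat H=-b\cdot v-\sum_{j,k=1}^mK_{jk}(v)\hat h_j^+\hat h_k,
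\end{equation}
where $K(v)=c+\sum_iv_iw_i$ and $c,w_1,\dots,w_n$ are Hermitian $m\times m$ matrices. Tracing out the fermions at unit temperature gives
\begin{equation}
F(v)=b\cdot v+\ln\det\big(1+e^{K(v)}\big).
\end{equation}
Diagonal matrices give back (\ref{e:rbm}). All our constructions have $b=0$. The differential of $F$ is then
\begin{equation}\label{e:dF}
dF(v)=\Tr\big[G(v)\,dK(v)\big],\quad G(v)=\frac1{1+e^{-K(v)}} .
\end{equation}

\subsection{Training}

By the gradient flow we mean continuous-time ascent of $\LL$ in $(c,w)$, with exact gradients and the Frobenius norm. Let $\DD=\sum_vq(v)\ln[q(v)/p(v)]$, which equals $-\LL$ up to a constant.

\begin{theorem}\label{t:univ}
For all large $n$ there is a Hermitian affine matrix function $K_0(v)$ of size
\begin{equation}\label{e:size}
m=\big(1+O(n^{-1/3})\big)\sqrt{2^n/n}
\end{equation}
with the following property. Let $q$ be strictly positive, and let $\Lambda$ be large enough in terms of $n$ and $\min q$. Then the gradient flow started at $\Lambda K_0$ converges to finite parameters with $p=q$, and $\DD$ decays exponentially in time.

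Conversely, if the sqRBM with $m$ hidden units approximates every distribution on $\Omega$ arbitrarily well, then $m^2\ge2^n/(n+1)-1$.
\end{theorem}

The converse is a dimension count. Eigenvalues are semialgebraic functions of matrix entries, so the map from the parameters to $p$ is definable in the real exponential field. This structure is o-minimal \cite{Wilkie}. In such a structure neither a definable map nor taking the closure increases dimension \cite{Dries}. Hence $(n+1)m^2+n\ge2^n-1$. The same count for the RBM gives $M\ge2^n/(n+1)-1$, which is asymptotically the square of (\ref{e:size}).

For the direct statement we choose $K_0(v)$ so that its spectrum does not depend on $v$, while its eigenvectors do. For a vector $z$ of $n$ nonzero complex numbers put $z^v=\prod_iz_i^{v_i}$. Products and quotients of vectors are taken coordinatewise. Let $\mathcal A\subset\mathbb C^\Omega$ be the space of affine functions.

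A list of vectors $z_1,\dots,z_m$, $m\ge2$, with coordinates of modulus one is called \emph{complete} if it has two properties.

(i) There is a connected graph on $\{1,\dots,m\}$ such that the vectors at adjacent vertices differ in at most one coordinate.

(ii) The space
\begin{equation}\label{e:span}
\mathcal U=\sum_{j,k}(z_k/z_j)^v\mathcal A
\end{equation}
is all of $\mathbb C^\Omega$.

\begin{lemma}\label{l:flow}
A complete list of length $m$ yields an $m\times m$ matrix function $K_0$ with the convergence property of Theorem~\ref{t:univ}.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of the graph. By the Perron--Frobenius theorem its largest eigenvalue is simple and has a unit eigenvector $\psi$ with positive entries. Choose $\mu$ strictly between the two largest eigenvalues, and set
\begin{equation}
K_0(v)=\Gamma(v)(A-\mu)\Gamma(v)^\dagger,\quad \Gamma(v)=\operatorname{diag}(z_j^v).
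\end{equation}
By (i), each entry of $K_0$ depends on at most one bit. So $K_0$ is affine on $\Omega$. Its spectrum is independent of $v$, and therefore the initial distribution is uniform.

Write $K=\Lambda K_0+X$, and let $J_X$ be the linear map $dK\mapsto dF$ of (\ref{e:dF}). The matrix $K_0(v)$ has one positive eigenvalue and $m-1$ negative ones. As $\Lambda\to\infty$, $G(v)$ therefore tends to the projector on $\Gamma(v)\psi$, uniformly for bounded $X$. Thus $J_X$ tends to the map
\begin{equation}\label{e:J}
(JY)(v)=\sum_{j,k}\psi_j\psi_k(z_k/z_j)^v\,Y_{jk}(v).
\end{equation}
By (ii), every real function equals $JY$ for some complex affine matrix $Y(v)$. Replacing $Y$ by $(Y+Y^\dagger)/2$ replaces $JY$ by its real part. So $J$ maps the Hermitian affine matrices onto $\mathbb R^\Omega$. Hence there is $\sigma>0$ with $\|J^Tf\|\ge2\sigma\|f\|$ for all $f\in\mathbb R^\Omega$.

The rest is the Polyak--\L ojasiewicz argument \cite{Polyak}, in the form familiar from lazy training \cite{Chizat}. Put
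\begin{equation}
p_*=2^{-n/\min q},\quad\gamma=\sigma^2p_*,\quad R=2\sqrt{n/\gamma}.
\end{equation}
Take $\Lambda$ so large that $\|J_X^Tf\|\ge\sigma\|f\|$ whenever $\|X\|\le R$. Along the flow $q(v)\ln p(v)\ge\LL\ge-n\ln2$, so $p(v)\ge p_*$. It follows that
\begin{equation}
\DD\le\sum_v\frac{(q(v)-p(v))^2}{p(v)}\le\frac{\|q-p\|^2}{p_*}.
\end{equation}
Since $\dot X=J_X^T(q-p)$, as long as $\|X\|\le R$ we have
\begin{equation}
-\dot\DD=\|\dot X\|^2\ge\gamma\DD,\qquad
\|\dot X\|\le-\frac2{\sqrt\gamma}\frac{d\sqrt\DD}{dt}.
\end{equation}
Initially $X=0$ and $\DD\le n\ln2$. The length of the trajectory is thus at most $2\sqrt{n\ln2/\gamma}<R$. It never leaves the ball, it converges, and $\DD(t)\le e^{-\gamma t}\DD(0)$.
\end{proof}

\subsection{Optimal hidden layer}

It remains to build a complete list of length (\ref{e:size}). The sum (\ref{e:span}) has $m^2$ terms of dimension $n+1$, so almost no dimension may be wasted. We first prove two lemmas of linear algebra.

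Orthogonality below refers to the bilinear form $\sum_vf(v)g(v)$. A space of functions is \emph{defined over} a field $\mathbb F\subset\mathbb C$ if it is spanned by $\mathbb F$-valued functions. We call a space $W$ \emph{$(d,\rho)$-spread} if its restriction to every $E\subset\Omega$ satisfies
\begin{equation}
\dim W|_E\ge\min(\rho,|E|-d).
\end{equation}
Any space that contains the constants is $(0,1)$-spread.

The next lemma uses a monomial degeneration. This device is known from the study of secant varieties \cite{Draisma} and of the dimension of the classical RBM \cite{Cueto}.

\begin{lemma}\label{l:generic}
Let $Q,W_1,\dots,W_r$ be defined over $\mathbb F$, and let $W_a$ be $(d,\rho_a)$-spread. Suppose that the $rn$ coordinates of $y_1,\dots,y_r$ are algebraically independent over $\mathbb F$. Then $V=\sum_ay_a^vW_a$ satisfies
\begin{equation}\label{e:drop}
\dim(Q\cap V^\perp)\le\max\Big(d,\ \dim Q-\sum_a\rho_a\Big).
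\end{equation}
Moreover, $V$ is $(d,\sum_a\rho_a)$-spread.
\end{lemma}

\begin{proof}
Let $r=1$, and order $\Omega$ by $\nu(v)=\sum_i2^{i-1}v_i$. Gaussian elimination gives a set $E$ with $|E|=\dim Q$ and a basis $f_e$, $e\in E$, of $Q$ such that $f_e(e)=1$ and $f_e(v)=0$ for $\nu(v)<\nu(e)$. For $y=(t,t^2,t^4,\dots)$ and $g\in W_1$,
\begin{equation}
t^{-\nu(e)}\sum_vf_e(v)\,y^vg(v)\to g(e)\qquad(t\to0).
\end{equation}
So for small $t$ the pairing between $Q$ and $y^vW_1$ has rank at least $\dim W_1|_E$. In $\mathbb F$-valued bases its minors are polynomials in $y$ over $\mathbb F$. A nonzero polynomial of this kind does not vanish at $y_1$. This proves (\ref{e:drop}) for $r=1$.

The intersection is defined over the field generated by $\mathbb F$ and the coordinates of $y_1$. Repeating the step gives (\ref{e:drop}) for every $r$. For the last claim, take for $Q$ the functions supported on a given set $E$. Then $\dim V|_E=|E|-\dim(Q\cap V^\perp)$.
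\end{proof}

\begin{lemma}\label{l:blocks}
Split the bits into $k$ blocks of sizes $n_j\ge s+k$. Let $W$ be spanned by the products of $k$ affine functions, one on each block. If $|E|\ge2^{n-s}$, then $\dim W|_E\ge\prod_j(n_j-s-k)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Call a value of the first block heavy if at least a fraction $2^{-s-1}$ of its completions lie in $E$. There are at least $2^{n_1-s-1}$ heavy values. An affine subspace of dimension $a$ contains at most $2^a$ binary points, since it projects injectively onto some $a$ coordinates. Hence there are at least $n_1-s$ affinely independent heavy values.

An affine function can equal $1$ at one of these values and $0$ at the others. So $\dim W|_E$ is at least the sum of the dimensions on the corresponding slices of $E$. Apply the induction hypothesis, with $k-1$ and $s+1$, to each slice.
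\end{proof}

We now construct the list. Put
\begin{equation}
\ell=\lceil n^{2/3}\rceil,\quad T=\lfloor n/(2\ell)\rfloor,\quad s=\lceil5\log_2n\rceil .
\end{equation}
Choose $T$ pairs of blocks of $\ell$ bits, with all $2T$ blocks disjoint. For $\tau=1,\dots,T$ let $C_\tau\subset\{\pm1\}^n$ consist of the vectors that have at most one $-1$ in each block of the pair $\tau$, and no other $-1$. It has $\kappa=(\ell+1)^2$ elements, contains $(1,\dots,1)$, and is connected by single-coordinate changes.

Take vectors $y_1,y_2,\dots$ whose coordinates lie on the unit circle and are algebraically independent over $\mathbb Q$. This is possible because the circle is uncountable. The $a$-th \emph{cluster} is $y_aC_{\tau(a)}$, where the type $\tau(a)$ runs cyclically through $1,\dots,T$. Join $y_a$ to $y_{a+1}$ by changing one coordinate at a time. With $r$ clusters we obtain a list of at most $r(\kappa+n)$ vectors that satisfies (i).

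For $a'<a$ the space $\mathcal U$ contains $(y_a/y_{a'})^vW_{aa'}$, where
\begin{equation}
W_{aa'}=\sum_{\xi\in C_{\tau(a)},\ \xi'\in C_{\tau(a')}}(\xi\xi')^v\mathcal A .
\end{equation}
The space $W_{aa'}$ is defined over $\mathbb Q$ and contains the constants. The functions $\xi^v$, $\xi\in C_\tau$, span all products of two affine functions, one on each block of the pair $\tau$. If the two types differ, $W_{aa'}$ therefore contains the space of Lemma~\ref{l:blocks} for four blocks of size $\ell$ and one of size $n-4\ell$. It is then $(d,\rho)$-spread with $d=2^{n-s}\le N/n^5$ and
\begin{align}
\rho&=(\ell-s-5)^4(n-4\ell-s-5)\nonumber\\
&=\kappa^2n\big(1-O(n^{-1/3})\big).\label{e:rho}
\end{align}

At most $(a-1)/T$ earlier clusters have the same type as cluster $a$. Put $\rho'=(1-1/T)\rho$. By Lemma~\ref{l:generic} the space
\begin{equation}
V_a=\sum_{a'<a}(1/y_{a'})^vW_{aa'}
\end{equation}
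is both $(d,(a-1)\rho')$-spread and $(0,a-1)$-spread.

Let $Q_0^+$ and $Q_0^-$ be the spaces of functions that are even and odd under flipping all bits. Each has dimension $N/2$. Define
\begin{equation}
Q_a^\pm=Q_{a-1}^\pm\cap(y_a^vV_a)^\perp .
\end{equation}
The spaces $Q_{a-1}^\pm$ and $V_a$ are defined over the field generated by the coordinates of $y_1,\dots,y_{a-1}$. So Lemma~\ref{l:generic} applies at every step, with the single vector $y_a$, and gives
\begin{equation}
\dim Q_r^\pm\le\max\Big(d,\ \frac N2-\frac{r(r-1)}2\rho'\Big).
\end{equation}
After $r_1=1+\lceil\sqrt{N/\rho'}\,\rceil$ clusters both dimensions are at most $d$. From then on we use that $V_a$ is $(0,r_1)$-spread. Each further cluster lowers each dimension by at least $r_1$, or makes it zero. After $r_2=\lceil d/r_1\rceil$ more clusters, that is for $r=r_1+r_2$, we have $Q_r^\pm=0$.

Flipping all bits preserves $\mathcal A$ and turns $(z_k/z_j)^v$ into a multiple of $(z_j/z_k)^v$. It therefore preserves $\mathcal U$ and $\mathcal U^\perp$. The even and odd parts of any $f\in\mathcal U^\perp$ thus lie in $\mathcal U^\perp$, and hence in $Q_r^+$ and $Q_r^-$. So $f=0$, and (ii) holds.

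Finally we count the vectors. We have
\begin{equation}
\frac{r_2}{r_1}\le\frac{\rho}{n^5}+\frac1{r_1}=O(n^{-4/3}),\qquad\frac n\kappa=O(n^{-1/3}).
\end{equation}
Together with (\ref{e:rho}), this shows that $(r_1+r_2)(\kappa+n)$ has the form (\ref{e:size}). Lemma~\ref{l:flow} now completes the proof of Theorem~\ref{t:univ}.

\subsection{Flux rings}

For structured data we use a different hidden layer. The fermions move on a ring, and the visible units control the flux through it. A half-filled ring of $4J+2$ sites has its lowest energy at zero flux, as in H\"uckel's rule \cite{Huckel}. Such a ring can enforce a constraint that involves all the bits. Placing the steps of a computation on the links of a chain is an idea of Feynman \cite{Feynman}.

\begin{lemma}\label{l:ring}
Let $L=4J+2\ge6$. Let $U_1(v),\dots,U_L(v)$ be affine $k\times k$ matrices that are unitary on $\Omega$, and put $U=U_L\cdots U_1$. Suppose that $S=\{v:U(v)=1\}$ is nonempty. Suppose also that for $v\notin S$ the matrix $U(v)$ has an eigenvalue $e^{i\Phi}$ with $2\le|\Phi|\le\pi$. Then for $0<\epsilon\le1$ an sqRBM with $m=kL$ hidden units satisfies
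\begin{equation}
p(v)\ge1/(|S|+\epsilon)\quad\text{for all }v\in S .
\end{equation}
Its parameters have modulus at most $2\Lambda$, where $\Lambda=L\ln(2^{m+n}/\epsilon)$.
\end{lemma}

\begin{proof}
With $l$ taken modulo $L$, set
\begin{equation}
K(v)=\Lambda\sum_l|l+1\rangle\langle l|\otimes U_l(v)+\text{h.c.}
\end{equation}
Its entries are bounded by $\Lambda$ on $\Omega$, which gives the bound on the parameters. A change of basis at each site moves the whole product $U$ to one link. Let $e^{i\Phi_\alpha}$, $|\Phi_\alpha|\le\pi$, be the eigenvalues of $U$. Diagonalizing $U$ leaves $k$ scalar rings, with eigenvalues $2\Lambda\cos[(\Phi_\alpha+2\pi j)/L]$, where $j$ runs modulo $L$.

The eigenvalues with $|j|\le J$ are nonnegative and the others are nonpositive. The former add up to
\begin{equation}
F_0(v)=\frac{2\Lambda}{\sin(\pi/L)}\sum_{\alpha=1}^k\cos\frac{\Phi_\alpha}L .
\end{equation}
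Since $0\le\ln(1+e^x)-\max(x,0)\le\ln2$, we have $0\le F-F_0\le m\ln2$.

Both $F$ and $F_0$ are constant on $S$. Outside $S$ the value of $F_0$ is lower by at least
\begin{equation}
\frac{2\Lambda L}\pi\Big(1-\cos\frac2L\Big)\ge\frac{4\Lambda}{\pi L}\Big(1-\frac1{3L^2}\Big)\ge\frac\Lambda L .
\end{equation}
A string outside $S$ therefore has at most $2^me^{-\Lambda/L}=\epsilon2^{-n}$ times the probability of a string in $S$. Normalization gives the claim.
\end{proof}

\section{Tests}\label{s:tests}

We compare the machines on three families of data. All comparisons are proofs, and no simulation is involved. In the first two, $q$ is uniform on a set $S$, so the best possible log-likelihood is $-\ln|S|$.

\subsection{Inner products}

Let $r,k\ge1$ and $n=2r+2k-1$. Split $v=(x,y,z)$ into strings of lengths $r$, $r+k-1$ and $k$. Let $S$ be given by
\begin{equation}\label{e:ip}
z_a=\sum_{j=1}^rx_jy_{j+a-1}\pmod2,\qquad a=1,\dots,k .
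\end{equation}
For $k=1$ this is a variant of the inner product distribution of \cite{Martens}. For general $k$ it uses the convolution hash family \cite{Mansour}.

\begin{theorem}\label{t:ip}
On these data, for $0<\epsilon\le1$, an sqRBM with at most $k(3r+4)$ hidden units and parameters of size $O(kn^2+n\ln(1/\epsilon))$ reaches
\begin{equation}
\LL\ge-(n-k)\ln2-\epsilon .
\end{equation}
Every classical or qubit RBM has
\begin{equation}
\LL\le-n\ln2+2^{1+(k-r)/2}B .
\end{equation}
\end{theorem}

\begin{proof}
For two bits, the affine function $\zeta(x,y)=1+(i-1)x-(i+1)y$ takes the values $1,i,-i,-1$ at $(0,0),(1,0),(0,1),(1,1)$. Hence
\begin{equation}
(-1)^{xy}=\zeta(x,y)\,(-i)^x\,i^y .
\end{equation}
So the sign that tests one equation of (\ref{e:ip}) is a product of $3r+1$ affine phases. Place the $k$ products along the diagonals of $k\times k$ matrices. Add at most three identity matrices to make the length $2$ modulo $4$. Since $|S|=2^{n-k}$, Lemma~\ref{l:ring} gives the first claim.

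For $x\ne0$ the right-hand sides of (\ref{e:ip}) are linearly independent forms in $y$, because their first variables are distinct. So for uniformly random $(y,z)$, the events $(x,y,z)\in S$ for different $x$ are pairwise independent and have probability $2^{-k}$. Now $q/u=2^k1_S$, and $e^{i\theta\cdot v}$ is a phase $\chi(x)$ times a phase depending on $(y,z)$. The Cauchy--Schwarz inequality gives
\begin{equation}
|\Delta e^{i\theta\cdot v}|^2\le\Big\langle\Big|\frac1{2^r}\sum_x\chi(x)(2^k1_S-1)\Big|^2\Big\rangle_{y,z}\le2^{k-r}.
\end{equation}
Lemma~\ref{l:classical} gives the second claim.
\end{proof}

For $k=1$, at most $(3n+5)/2$ fermionic units gain almost one bit, while any constant gain costs the other machines $B=\Omega(2^{n/4})$. For $r=3k$, $O(n^2)$ fermionic units gain about $n/8$ bits, while the other machines gain $O(2^{-n/8}B)$.

\subsection{Sparse data sets}

The gap between the best log-likelihoods cannot exceed $n$ bits. It can come close to this limit.

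\begin{theorem}\label{t:sparse}
Let $s<n$ be an integer with $2^s\ge8n^3$. There is a set $S\subset\Omega$ on which an sqRBM reaches
\begin{equation}
\LL\ge-(s+1)\ln2 ,
\end{equation}
with size and parameters bounded by a fixed polynomial in $n$, while every classical or qubit RBM has
\begin{equation}
\LL\le-n\ln2+12\,n^{3/2}2^{-s/2}B .
\end{equation}
\end{theorem}

\begin{proof}
We use tabulation hashing in the manner of Siegel \cite{Siegel}. Let $\mathbb K$ be a field of characteristic two with $2n^2\le|\mathbb K|<4n^2$. For $a\in\mathbb K$ put $v[a]=\sum_iv_ia^{i-1}$. Choose independent uniformly random tables $T_a:\mathbb K\to\{0,1\}^{n-s}$, and define
\begin{equation}
h(v)=\bigoplus_{a\in\mathbb K}T_a(v[a]),\qquad S=\{v:h(v)=0\}.
\end{equation}
Two distinct strings give the same value $v[a]$ for at most $n-1$ points $a$. Among any $2n$ distinct strings, each one therefore reads a table entry that none of the others reads. So their values of $h$ are independent and uniform.

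Put $\xi_v=1_S(v)-2^{s-n}$ and $P(\theta)=\sum_v\xi_ve^{i\theta\cdot v}$. Expand the expectation of $|P|^{2n}$ over the tables as a sum over $2n$-tuples of strings. A term vanishes if some string occurs only once. The other terms are grouped by their pattern of coincidences. There are at most $n^{2n}$ patterns, each with at most $n$ distinct strings. Since $|\mathbb E\,\xi_v^j|\le2^{s-n}$ for $j\ge2$, we obtain
\begin{equation}
\mathbb E|P(\theta)|^{2n}\le n^{2n}2^{sn}.
\end{equation}
The trigonometric polynomial $P^n$ has at most $(n+1)^n$ frequencies. By Cauchy--Schwarz and Parseval, $\max_\theta|P|^{2n}$ is at most $(n+1)^n$ times the average of $|P|^{2n}$ over $\theta$. Hence some choice of tables has
\begin{equation}
\max_\theta|P|\le n\sqrt{n+1}\,2^{s/2}\le\sqrt{2n^32^s}\le2^{s-1}.
\end{equation}
Fix this choice. Then $|S|=2^s+P(0)$ lies between $2^{s-1}$ and $3\cdot2^{s-1}$, and
\begin{equation}
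\Delta e^{i\theta\cdot v}=\frac{P(\theta)-P(0)\langle e^{i\theta\cdot v}\rangle_u}{|S|}.
\end{equation}
So $q$ is $\delta$-balanced with $\delta=6n^{3/2}2^{-s/2}$. Lemma~\ref{l:classical} gives the second claim.

Each bit of $v[a]$ is a parity of input bits, and each table has $O(\log n)$ input bits. The condition $h(v)\ne0$ is therefore computed by a Boolean circuit of fan-in two and depth $D=O(\log n)$. Barrington's theorem \cite{Barrington} converts such a circuit into a product of at most $4^D$ permutations of five objects, each selected by one input bit. The product is the identity when the output is $0$, and a fixed five-cycle when the output is $1$.

The corresponding permutation matrices are affine in $v$, and a five-cycle has the eigenvalue $e^{4\pi i/5}$. After padding with identities, Lemma~\ref{l:ring} with $k=5$ and $\epsilon=1$ gives $\LL\ge-\ln(|S|+1)\ge-(s+1)\ln2$.
\end{proof}

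With $s=\lceil\alpha n\rceil$ for fixed $0<\alpha<1$, the gap is at least $(1-\alpha)n-O(1)$ bits for all $B\le2^{\alpha n/3}$. With $s=\lceil n/\log n\rceil$ it is $n-o(n)$ bits for all $B\le2^{n/(3\log n)}$.

\subsection{Two hidden units}

The last comparison places no restriction on the weights. It uses the fact that quantum Gibbs families may have a Zariski closure of larger dimension than the family itself, a phenomenon studied in \cite{Pavlov}.

\begin{theorem}\label{t:two}
Let $m\ge2$. For almost every choice of the sqRBM parameters, $p$ lies outside the closure of the set of visible distributions of every classical Boltzmann machine, restricted or not, with fewer than $2^n-1$ parameters. In particular, an RBM needs $M\ge2^n/(n+1)-1$ hidden units to approximate $p$ arbitrarily well.
\end{theorem}

\begin{proof}
Fix a classical architecture with fewer than $N-1$ parameters. Its visible probabilities are rational functions over $\mathbb Q$ of the exponentials of the parameters. So the $N-1$ probabilities $p(v)$, $v\ne0$, satisfy an equation $\Pi=0$, where $\Pi$ is a nonzero polynomial over $\mathbb Q$. The equation also holds on the closure.

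We exhibit an sqRBM that satisfies no such equation. Let $\nu(v)=\sum_i2^{i-1}v_i$, and choose distinct primes $\pi_v>4^n$. The Chinese remainder theorem gives a positive integer $A$ with
\begin{equation}
A+\nu(v)^2\equiv\pi_v\pmod{\pi_v^2}\quad\text{for all }v .
\end{equation}
The prime $\pi_v$ divides $A+\nu(v)^2$ exactly once. It divides no other $A+\nu(v')^2$, since $0<|\nu(v')^2-\nu(v)^2|<\pi_v$. These $N$ integers thus have distinct square-free parts. Their square roots $\lambda_v$ are therefore linearly independent over $\mathbb Q$ \cite{Besicovitch}.

The Lindemann--Weierstrass theorem \cite{Baker} states that the exponentials of algebraic numbers that are linearly independent over $\mathbb Q$ are algebraically independent. Take $K_{12}=\overline{K_{21}}=\sqrt A+i\nu(v)$, with all other entries zero. Then the $N$ numbers
\begin{equation}
e^{F(v)}=2^{m-1}(1+\cosh\lambda_v)
\end{equation}
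are algebraically independent, because each $e^{\lambda_v}$ is algebraic over $\mathbb Q(e^{F(v)})$. They generate the same field as the $N$ numbers $Z$ and $p(v)$, $v\ne0$. The latter are therefore algebraically independent too, and $\Pi\ne0$ for this machine.

Thus $\Pi$ is a nonzero real-analytic function of the sqRBM parameters, and it vanishes only on a set of measure zero. There are countably many classical architectures, which finishes the proof.
\end{proof}

The same proof applies to one hidden qubit, with $e^{F(v)}=\cosh\lambda_v$. For $n\ge5$, the small-coupling correspondence of \cite{Demidik} between one qubit and three classical units is therefore not an exact equality of the two families of distributions.

\section{Conclusion}

We determined the size of the smallest universal fermionic sqRBM to leading order. It is $\sqrt{2^n/n}$, so asymptotically none of the parameters is redundant, and at this size the gradient flow reaches every strictly positive target. On structured data the advantage over classical and qubit RBMs is exponential, and it can amount to almost the whole range of the log-likelihood. The hidden layer is still summed out by a single determinant.

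Three limitations should be kept in mind. Theorem~\ref{t:univ} uses exact gradients, and gives no polynomial bound on $\Lambda$ or on the training time. Theorems~\ref{t:ip} and \ref{t:sparse} show that good fermionic parameters exist, but not that training finds them. They also say nothing about classical machines whose total weight exceeds the stated exponential scale, whereas Theorem~\ref{t:two} allows any weights but gives no lower bound on the size of the error. Weight restrictions have recently been removed from lower bounds for exact sums of threshold gates \cite{Tomar}, and those methods may help with this last point.

\end{document}
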